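\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\yes}{\texttt{yes}}
\newcommand{\no}{\texttt{no}}
\newcommand{\td}{\tilde\delta}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

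\title{Optimal Rates for Testing and Estimation\\ under Manipulation Attacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constant factors, the minimax rates for learning and identity testing of a discrete distribution when each user sends one constrained message and an adversary rewrites a fraction of the messages. The rates hold for every message length, every level of local privacy, and every amount of shared randomness, including none. They confirm a conjecture of Acharya, Sun and Zhang on $\ell$-bit testing and remove the logarithmic factors from the known bounds for learning. Sequential interaction does not improve on the public-coin rates.

The lower bounds use Marton's coupling to turn bounds on relative entropy into attacks that run online. The upper bounds combine an $\ell_1$ embedding with a new row--column collision test, which stays optimally robust when there are fewer users than symbols.
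\end{abstract}

\section{Introduction}

A server that collects short or privatized reports receives little signal from each user. It has to amplify that signal, and in doing so it amplifies forged reports too. Cheu, Smith and Ullman~\cite{CSU21} quantified this effect under local differential privacy (LDP). Acharya, Sun and Zhang~\cite{ASZ21} extended the theory to communication constraints and to an adversary who sees all the messages. Their results leave three questions.
\begin{enumerate}[(i),noitemsep]
\item The upper and lower bounds for $\ell$-bit identity testing differ by a factor polynomial in $2^\ell$. Is the upper bound tight, as conjectured in~\cite{ASZ21}?
\item Are the logarithmic factors in the upper bounds for learning necessary?
\item The known bounds concern non-interactive protocols with unlimited shared randomness and, under LDP, a bounded privacy parameter. What are the rates without these assumptions?
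\end{enumerate}
We answer these questions with one formula for learning and one for testing.

\head{Problem setup.}
Let $k\ge2$, let $\triangle_k$ be the set of distributions on $[k]$, and let $u$ be the uniform one. Each of $n$ users holds an independent sample $X_i$ from an unknown $p\in\triangle_k$ and prepares a message $Y_i$. An adversary knows $p$ and the protocol, and sees the shared randomness and $Y^n$. It replaces at most $\gamma n$ messages, where $\gamma\in[0,1]$, and the server receives the resulting sequence $Z^n$. As in~\cite{ASZ21}, this is called a \emph{$\gamma$-manipulation attack}.

\head{Communication protocol.}
In an \emph{$s$-coin protocol}, the users and the server share a uniform string $U\in\{0,1\}^s$. User $i$ picks a channel $W_i$ as a function of $U$ and draws $Y_i\sim W_i(\cdot\mid X_i)$. We write $Wp$ for the output law of a channel $W$ on input law $p$. All parties may also toss private coins. Thus $s=0$ gives private-coin protocols, and $s=\infty$ gives the public-coin protocols of~\cite{ASZ21}.

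In a \emph{sequential protocol}, $U$ is unrestricted and $W_i$ may also depend on $Z^{i-1}$. Attacks on such a protocol are \emph{online}: the adversary fixes $Z_i$ after seeing $Y_i$ and before seeing any later message. Every $s$-coin protocol is sequential, and an online attack on it is a $\gamma$-manipulation attack.

\head{Information constraints.}
For $\ell\in\{1,2,\dots,\infty\}$ and $\eps\in(0,\infty]$, let $\cW_{\ell,\eps}$ be the set of channels on $[k]$ whose (countable) output alphabet has at most $2^\ell$ symbols and which are $\eps$-LDP, meaning that $W(y\mid x)\le e^{\eps}W(y\mid x')$ for all $x,x',y$. An infinite parameter removes the corresponding constraint. The rates depend on $\ell,\eps,s$ only through
\begin{equation}\label{eq:Lambda}
\Lambda:=\min\Big\{k,\ 2^\ell,\ \frac{(e^\eps-1)^2}{e^\eps}\Big\},
\qquad
d:=\max\Big\{1,\ \Lambda,\ \frac{k}{2^s}\Big\}.
\end{equation}
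The last entry in $\Lambda$ is of order $\eps^2$ for $\eps\le1$ and of order $e^\eps$ for $\eps\ge1$.

\head{Inference tasks.}
For \emph{distribution learning} (DL), the risk $R^s_{\rm DL}$ is the infimum, over $s$-coin protocols using $\cW_{\ell,\eps}$ and estimators $\hat p$, of the largest value of $\EE\,\dtv(\hat p,p)$ over all $p$ and all attacks.

For \emph{identity testing} (IT), a reference $q\in\triangle_k$ is known. An \emph{$\alpha$-tester} for $q$ is a protocol together with a decision rule such that, under every attack,
\[
\Pr(\yes)>0.9\ \text{ if }p=q,\qquad \Pr(\no)>0.9\ \text{ if }\dtv(p,q)\ge\alpha .
\]
The risk $R^s_{\rm IT}$ is the infimum of the $\alpha$ for which every $q$ has an $s$-coin $\alpha$-tester using $\cW_{\ell,\eps}$. For sequential protocols under online attacks we write $R^{\rm seq}_{\rm DL}$ and $R^{\rm seq}_{\rm IT}$. Throughout, $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants, and $\wedge$, $\vee$ denote minimum and maximum.

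\head{Organization.}
Section~\ref{sec:contrib} summarizes the results and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:attack} develops the attacks. Section~\ref{sec:main} states the main theorems, and then proves the upper bounds and the lower bounds.

\section{Our contributions}\label{sec:contrib}

For all values of the parameters, we prove
\begin{align*}
R^s_{\rm DL}&\asymp 1\wedge\sqrt{\frac k\Lambda}\Big(\sqrt{\frac kn}+\gamma\Big),\\
R^s_{\rm IT}&\asymp 1\wedge\bigg(\sqrt{\frac k\Lambda}\,\Psi(d)+\sqrt{\frac{k\gamma}{n}}\bigg),
\qquad\text{where}\quad
\Psi(d):=\frac{d^{1/4}}{\sqrt n}+\gamma+\sqrt[4]{\frac{d\gamma^2}{n}} .
\end{align*}
Table~\ref{tab} lists the main special cases.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.55}
\begin{tabular}{|c|c|c|c|c|}
\hline
Task & Constraint & Coins & Minimax risk & Previously known\\ \hline
DL & $\ell$-bit & any & $\sqrt{k/2^\ell}\,\big(\sqrt{k/n}+\gamma\big)$ & up to logs~\cite{ASZ21}\\
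DL & $\eps$-LDP & any & $(\sqrt k/\eps)\big(\sqrt{k/n}+\gamma\big)$ & up to logs~\cite{CSU21,ASZ21}\\ \hline
IT & $\ell$-bit & public & $\sqrt{k/2^\ell}\,\Psi(2^\ell)+\sqrt{k\gamma/n}$ & polynomial gap~\cite{ASZ21}\\
IT & $\ell$-bit & private & $\sqrt{k/2^\ell}\,\Psi(k)+\sqrt{k\gamma/n}$ & for $\gamma=0$~\cite{ACT20a,ACT20b}\\
IT & $\eps$-LDP & public & $(\sqrt k/\eps)\big(1/\sqrt n+\gamma\big)$ & tight~\cite{CSU21,ASZ21}\\
IT & $\eps$-LDP & private & $(\sqrt k/\eps)\,\Psi(k)$ & for $\gamma=0$~\cite{ACHST20}\\ \hline
\end{tabular}
\caption{Special cases of Theorems~\ref{thm:learn} and~\ref{thm:test}, for $2^\ell\le k$ and $\eps\le1$. All risks are capped at $1$. The earlier bounds for learning under attack use public coins.}
\label{tab}
\end{table}

\head{The conjectured rate for $\ell$-bit testing.}
With public coins, the upper bound of~\cite{ASZ21} contains the term $\sqrt{k/2^\ell}\,(2^\ell\gamma^2/n)^{1/4}$, which is absent from their lower bound. For $\gamma=2^{\ell/4}/\sqrt n$ and large $n$, the two stated bounds differ by a factor of $2^{\ell/8}$. We show that the term is necessary. The reason is general: a robust tester must put relative entropy $\Omega(1+\gamma^2n)$ between the null and any mixture of alternatives (Theorem~\ref{thm:attack}). Our attacks are online, so the lower bound extends to sequential protocols.

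\head{Testing with few or no shared coins.}
This is the hardest of the upper bounds. A natural approach compresses the domain to size $O(d)$ and applies a centralized robust test. It gives $\sqrt{k\gamma/n}\cdot\sqrt{d/\Lambda}$ in place of the last term of our rate, which can be polynomially too large when $n<d$. We instead divide the domain into small square blocks. Some users report the row of their sample, the others report its column, and each adds one parity bit. A row user and a column user in the same block then yield a $\pm1$ statistic that is an unbiased detector of collisions. With the right block size, every message has bounded influence and only a constant factor of the signal is lost.

\head{Learning without logarithms.}
A fixed $\ell_1$ embedding followed by a linear program attains the optimal learning rate. It needs no shared randomness and handles both constraints at once.

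\head{A weaker adversary.}
The adversary of~\cite{CSU21} may see $U$ but does not see the honest messages. For general $\eps$-LDP protocols, their lower bound on its effect is $\gamma\sqrt k/(\eps\sqrt{\log n})$. Proposition~\ref{prop:weak} removes the logarithm for that adversary.

\section{Related work}\label{sec:related}

The closest work is~\cite{ASZ21}. It settles the unconstrained problem, which is the case $\Lambda=k$ of our theorems, and relates attacks to the earth-mover distance under the Hamming metric. Under constraints it bounds this distance by coupling each message separately, which gives the term $\gamma\sqrt{k/\Lambda}$. The same framework has since been used for quantum state learning and testing~\cite{ABCL25}. Other combinations of contamination and local privacy are studied in~\cite{LBY23,CS23}, and Gaussian mean testing under adaptive contamination in~\cite{CHLLN23}.

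Without attacks, the testing rates for private and public coins are in~\cite{ACT20a,ACT20b}, the trade-off in $s$ is in~\cite{ACHST20}, and the sequential lower bounds are in~\cite{ACLST22}. Learning at all privacy levels, and under both constraints, is treated in~\cite{YB18,CKO20}. We use three ideas from this line of work: the channel information matrix of~\cite{ACT20a}; domain compression, and the choice of a hard subspace against few seeds, from~\cite{ACHST20}; and the coordinate-wise information bound of~\cite{ACLST22}. We prove the versions that we need.

The step-by-step coupling in Section~\ref{sec:attack} is due to Marton~\cite{Mar86}. Couplings with small Hamming cost also underlie lower bounds for testing under central differential privacy~\cite{ASZ18}, and Hung~\cite{Hun26} uses Marton's inequality for that purpose. Our embedding is of Kashin type~\cite{Kas77,LPRTV05}. We flatten the reference distribution as in~\cite{DK16}. When $n$ is at least of order $d$, we use the closeness statistic of~\cite{DGKPP21}, analyzed by the Fourier method of~\cite{CS22}.

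\section{Attacks from relative entropy}\label{sec:attack}

Fix a sequential protocol, a reference $q$, and a random distribution $\tilde p$. Let $Q$ be the law of the unattacked transcript $(U,Y^n)$ when the samples come from $q$. Let $P$ be its law when we first draw $\tilde p$ and the samples come from $\tilde p$. Write $P_i$ and $Q_i$ for the conditional laws of $Y_i$ given $(U,Y^{i-1})$, so that $Q_i=W_iq$.

\begin{theorem}\label{thm:attack}
Suppose that the protocol is part of an $\alpha$-tester for $q$ against online $\gamma$-manipulation attacks, and that $\Pr(\dtv(\tilde p,q)\ge\alpha)\ge0.9$. Then
\begin{enumerate}[(a),noitemsep]
\item $\sum_{i}\EE_P\,\dtv(P_i,Q_i)\ge0.7\,\gamma n$;
\item $\KL(P\|Q)\ge(1+\gamma^2n)/3$;
\item $\sum_i\EE_Q\,\dtv(W_ip,W_iq)\ge0.8\,\gamma n$ for every $p$ with $\dtv(p,q)\ge\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (a) and (c) are trivial for $\gamma=0$, so assume $\gamma>0$ when proving them. Suppose the samples come from some $p$, and let $P'\in\{P,Q\}$ be a target law, with conditionals $P'_i$. Given the past, $Y_i$ has law $W_ip$, where $W_i$ is determined by $(U,Z^{i-1})$. Let the adversary draw $Z_i$, given $Y_i$, from a maximal coupling of $W_ip$ and $P'_i(\cdot\mid U,Z^{i-1})$. By induction $(U,Z^n)$ has law $P'$, and the expected number of changed messages is
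\[
c(p,P')=\sum_i\EE_{P'}\,\dtv(P_i',W_ip).
\]
Now let the adversary stop interfering as soon as a change would exceed its budget $\gamma n$. This is a valid online attack. By Markov's inequality, its transcript is within total variation distance $c(p,P')/(\gamma n)$ of $P'$.

The tester says \no\ with probability at least $0.81$ under $P$, and with probability less than $0.1$ under any attack on $q$. Hence $c(q,P)\ge0.7\gamma n$, which is (a). Likewise, it says \no\ with probability less than $0.1$ under $Q$, and more than $0.9$ under any attack on an $\alpha$-far $p$. Hence $c(p,Q)\ge0.8\gamma n$, which is (c).

By (a), Pinsker's inequality, Cauchy--Schwarz and the chain rule,
\[
0.7\gamma n\le\sum_i\EE_P\sqrt{\KL(P_i\|Q_i)/2}\le\sqrt{n\,\KL(P\|Q)/2}.
\]
So $\KL(P\|Q)\ge0.98\gamma^2n$. Also $\dtv(P,Q)\ge0.7$, so $\KL(P\|Q)\ge0.98$. Averaging these two bounds gives (b).
\end{proof}

\section{Robust constrained inference}\label{sec:main}

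The following theorems hold for all $k\ge2$, $n\ge1$, $\gamma\in[0,1]$ and all $\ell,\eps,s$, with $\Lambda$ and $d$ as in~\eqref{eq:Lambda}.

\begin{theorem}[Learning]\label{thm:learn}
\[
R^s_{\rm DL}\asymp R^{\rm seq}_{\rm DL}\asymp 1\wedge\bigg(\sqrt{\frac{k^2}{\Lambda n}}+\gamma\sqrt{\frac k\Lambda}\bigg).
\]
\end{theorem}

\begin{theorem}[Testing]\label{thm:test}
\[
R^s_{\rm IT}\asymp 1\wedge\Bigg(\sqrt{\frac k\Lambda}\bigg(\frac{d^{1/4}}{\sqrt n}+\gamma+\sqrt[4]{\frac{d\gamma^2}{n}}\bigg)+\sqrt{\frac{k\gamma}n}\Bigg),
\qquad\text{and}\qquad R^{\rm seq}_{\rm IT}\asymp R^{\infty}_{\rm IT}.
\]
\end{theorem}

\begin{proposition}\label{prop:weak}
Consider non-interactive protocols, and suppose that the adversary must choose the corrupted users and their messages knowing only $p$, the protocol and $U$. Then both risks are still $\Omega\big(1\wedge\gamma\sqrt{k/\Lambda}\big)$.
\end{proposition}

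Together with the bounds for $\gamma=0$, the proposition shows that this weaker adversary has the same rate as the strong one for learning, and for public-coin testing with $\eps\le1$.

\begin{remark}
The upper bounds rest on worst-case bounds for the influence of one message, so they remain valid if the adversary sees all samples and all coins. The protocols use a table of $O(k^2)$ signs, obtained by the probabilistic method. Given the table, they run in polynomial time.
\end{remark}

Section~\ref{sec:compress} sets up the tools shared by the two protocols, and Sections~\ref{sec:learn} and~\ref{sec:test} prove the upper bounds. Section~\ref{sec:lower} proves all the lower bounds.

\subsection{Randomized response and compression}\label{sec:compress}

Let $\bar k$ be the power of two in $[2k,4k)$. Let $M$ be the largest power of two that is at most $\min\{k,2^{\ell-1},e^\eps\}$, and put
\[
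\rho:=\frac{e^\eps-1}{e^\eps-1+2M}\qquad(\rho:=1\text{ if }\eps=\infty).
\]
Each channel below has $2M\le2^\ell$ outputs, and with probability $1-\rho$ it ignores its input and sends a uniform output. Its likelihood ratios are therefore at most $1+2M\rho/(1-\rho)=e^\eps$, so it lies in $\cW_{\ell,\eps}$.

If $\eps\ge1$, then $\rho\asymp1$ and $M\asymp\Lambda\ge1$. If $\eps<1$, then $M\le2$, $\rho\asymp\eps$ and $\Lambda\asymp\eps^2$. In both cases
\begin{equation}\label{eq:M}
M\asymp1\vee\Lambda,\qquad\rho^2M\asymp\Lambda .
\end{equation}

The next lemma is a form of domain compression~\cite{ACHST20} that succeeds for $99\%$ of the seeds. With a single seed it succeeds for all inputs.

\begin{lemma}\label{lem:compress}
There is a universal power of two $C_0$ with the following property. Let $K\le r$ be powers of two and $G=C_0r/K$. There are vectors $S_{\omega,g}\in\{\pm1\}^r$, for $\omega\in[K]$ and $g\in[G]$, such that for every finite set $\mathcal A$ and every $\delta\in\RR^{\mathcal A\times[r]}$, the vector
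\[
(\cS_\omega\delta)(g,a):=\frac1G\big\langle S_{\omega,g},\delta(a,\cdot)\big\rangle,\qquad (g,a)\in[G]\times\mathcal A,
\]
satisfies $\|\cS_\omega\delta\|_1\ge\|\delta\|_1/(25\sqrt r)$ for at least $99\%$ of the $\omega\in[K]$.
\end{lemma}

\begin{proof}
Choose all signs independently and uniformly. For $I\subseteq[K]$ with $|I|\ge K/100$, let $S_I$ be the matrix with rows $S_{\omega,g}$, $\omega\in I$, $g\in[G]$. It has $L=|I|G\ge C_0r/100$ rows.

Fix a unit vector $v$. Each entry of $S_Iv$ has second moment $1$ and fourth moment at most $3$. By the Paley--Zygmund inequality, it has absolute value at least $1/2$ with probability at least $3/16$. By Hoeffding's inequality, $\|S_Iv\|_1\ge L/16$ except with probability $e^{-L/128}$. Hoeffding's inequality and a union bound over $2^L$ sign patterns also give $\|S_Iv\|_1\le2L$ except with probability $2^Le^{-2L}\le e^{-L}$.

Take a $0.01$-net of the unit sphere with at most $201^r$ points. There are at most $2^r$ sets $I$, so for large $C_0$ some choice of signs satisfies both bounds for all $I$ and all net points. For that choice, $\max_{\|v\|_2=1}\|S_Iv\|_1\le2L/0.99$. Consequently, for all $v\in\RR^r$,
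\[
\|S_Iv\|_1\ge\Big(\frac1{16}-\frac{0.02}{0.99}\Big)L\|v\|_2\ge\frac L{25}\|v\|_2 .
\]
Given $\delta$, let $I$ be the set of seeds that violate the conclusion. If $|I|\ge K/100$, then
\[
\frac1{|I|}\sum_{\omega\in I}\|\cS_\omega\delta\|_1=\frac1L\sum_a\|S_I\delta(a,\cdot)\|_1\ge\frac1{25}\sum_a\|\delta(a,\cdot)\|_2\ge\frac{\|\delta\|_1}{25\sqrt r},
\]
which is a contradiction.
\end{proof}

\subsection{Distribution learning under manipulation}\label{sec:learn}

We prove the upper bound of Theorem~\ref{thm:learn} with $s=0$. View $[k]$ as a subset of $[M]\times[r]$, where $r=\bar k/M$. Apply Lemma~\ref{lem:compress} with $K=1$, so that $G=C_0r$, and drop the index $\omega$. If $n<G$, the claimed bound is of order $1$ and there is nothing to prove. Otherwise split $n'=G\lfloor n/G\rfloor\ge n/2$ users into $G$ equal groups.
\begin{enumerate}[noitemsep]
\item A user in group $g$ with sample $(b,j)$ sends $(b,S_g(j))$ with probability $\rho$. Otherwise the user sends a uniform element of $[M]\times\{\pm1\}$.
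\item From the received messages $(b_i,\tau_i)$, the server computes
\[
\hat y(g,b)=\frac1{n'}\sum_{i\text{ in group }g}\tau_i\ind{b_i=b}.
\]
It outputs a $\hat p\in\triangle_k$ that minimizes $\|\rho\,\cS\hat p-\hat y\|_1$. This is a linear program.
\end{enumerate}

Without an attack, $\EE\hat y=\rho\,\cS p$, and the variances of the $GM=C_0\bar k$ coordinates of $\hat y$ sum to at most $1/n'$. An attack moves $\hat y$ by at most $2\gamma n/n'\le4\gamma$ in $\ell_1$. Therefore
\[
\EE\|\hat y-\rho\,\cS p\|_1\le\sqrt{C_0\bar k/n'}+4\gamma .
\]
By Lemma~\ref{lem:compress} and the choice of $\hat p$,
\[
\frac{\rho}{25\sqrt r}\|\hat p-p\|_1\le\rho\|\cS(\hat p-p)\|_1\le2\|\hat y-\rho\,\cS p\|_1 .
\]
Since $\sqrt r/\rho\asymp\sqrt{k/\Lambda}$ by~\eqref{eq:M}, the bound follows. \qed

\subsection{Identity testing under manipulation}\label{sec:test}

We prove the upper bound of Theorem~\ref{thm:test}. The risk never exceeds $1$, so let $\alpha\le1$. Put
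\[
D:=M\vee(\bar k/2^s)\asymp d,\qquad a^2:=\rho^2\alpha^2M/\bar k\asymp\alpha^2\Lambda/k .
\]
It suffices to construct an $\alpha$-tester when, for a large universal constant $C$,
\begin{equation}\label{eq:cond}
a^2\ge C\Big(\frac{\sqrt D}n+\gamma\sqrt{\frac Dn}+\gamma^2+\frac{\gamma M}n\Big).
\end{equation}
Indeed, $\gamma M/n\lesssim\gamma\Lambda/n+\gamma\sqrt{D/n}$ by~\eqref{eq:M}, so~\eqref{eq:cond} holds once $\alpha$ is a large enough multiple of the rate in the theorem. Since $a^2\le M/D$, condition~\eqref{eq:cond} implies
\begin{equation}\label{eq:nlarge}
n\ge CD^{3/2}/M\ge C\sqrt D .
\end{equation}

\head{Parameters.}
If $n\ge D$, let $m=1$. If $n<D$, let $m$ be the largest power of two with
\[
m\le\min\big\{\sqrt{D/n},\ D/M\big\}.
\]
In the second case $m^2\le D/n\le M$ by~\eqref{eq:nlarge}. So in both cases $m\le M$ and $Mm\le D\le\bar k$. Let $r=\bar k/(Mm)$, and apply Lemma~\ref{lem:compress} with $K=2^s\wedge r$. Then
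\[
GMm=C_0\max\{\bar k/2^s,\ Mm\}=C_0D .
\]
The shared string selects a uniform seed $\omega\in[K]$. Let $\FF=\FF_2^{\log_2m}$, and identify
\[
[\bar k]=[M/m]\times\FF\times\FF\times[r].
\]

\head{Signed samples.}
Assign to the symbols $x\in[k]$ disjoint subsets of $[\bar k]$ of sizes $1+\lfloor kq(x)\rfloor$. Let $F$ be the channel that maps $x$ to a uniform element of its subset. Then $Fq\le1/k$ pointwise, and $\|Fp-Fq\|_1=\|p-q\|_1$. A user with sample $X$ privately draws $X'\sim q$ and forms
\[
(\xi,\sigma)=\begin{cases}
(F(X),+1)&\text{with probability }\rho/2,\\
(F(X'),-1)&\text{with probability }\rho/2,\\
\text{a uniform element of }[\bar k]\times\{\pm1\}&\text{with probability }1-\rho .
\end{cases}
\]
Let $\delta(x):=\EE[\sigma\ind{\xi=x}]$. Then $\delta=\frac\rho2(Fp-Fq)$, so $\|\delta\|_1=\rho\,\dtv(p,q)$. If $p=q$, then $\delta=0$ and $\Pr(\xi=x)\le4/\bar k$ for every $x$.

\head{Messages.}
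A \emph{label} is an element of $\{\text{row},\text{column}\}\times[G]\times\FF$. There are $J=2Gm=2C_0D/M$ labels, and each is assigned in advance to $n_0=\lfloor n/J\rfloor$ users. Consider a user whose label has entries $g\in[G]$ and $h\in\FF$. Write $\xi=(b,x,y,j)$ and $\tilde\sigma=\sigma S_{\omega,g}(j)$. The user sends
\[
\big(b,\ x,\ \tilde\sigma(-1)^{\langle h,y\rangle}\big)\ \text{ if it is a row user},\qquad
\big(b,\ y,\ \tilde\sigma(-1)^{\langle h,x\rangle}\big)\ \text{ if it is a column user}.
\]
There are $2M$ possible messages. A uniform $(\xi,\sigma)$ gives a uniform message, so the channel lies in $\cW_{\ell,\eps}$.

\head{Subsampling.}
For each label, the server draws an independent Poisson number with mean $n_0/2$ and keeps that many users with this label. By~\eqref{eq:nlarge}, $n/J\ge C\sqrt D/(2C_0)$. So for large $C$, the probability that some label runs out of users is at most $Je^{-n_0/6}\le0.01$. We count this event as an error, and analyze the experiment in which each label has an unlimited supply of further honest users.

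Call a kept pair (label, message) a \emph{point}. Fix $\omega$. Before the attack, the row points and the column points form independent Poisson processes, each with mean size $\nu=Jn_0/4\in[n/8,n/4]$. For each point, $g$, $h$ and $(\xi,\sigma)$ are independent, and $g$ and $h$ are uniform. The attack consists of at most $\gamma n$ replacements, each of which is one deletion and one insertion.

The \emph{block} of a point is $\beta=(g,b)$, which the server observes. The number of blocks is
\[
B=GM/m=C_0D/m^2 .
\]
Let $w_\beta$ be the probability that a point lies in block $\beta$; it is the same for row and column points. Put $\lambda_\beta=\nu w_\beta$, and let $\td=\cS_\omega\delta$. Thus $\td_\beta(x,y)$ is the expectation of $\tilde\sigma$ times the indicator that a point has block $\beta$ and coordinates $(x,y)$. Under the null,
\begin{equation}\label{eq:null}
\td=0\qquad\text{and}\qquad w_\beta\le\frac{4m^2r}{G\bar k}=\frac4B .
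\end{equation}
If $\dtv(p,q)\ge\alpha$, Lemma~\ref{lem:compress} shows that with probability at least $0.99$ over $\omega$,
\begin{equation}\label{eq:alt}
\|\td\|_1\ge\frac{\rho\alpha}{25\sqrt r}=\frac{a\sqrt m}{25}.
\end{equation}
It remains to distinguish~\eqref{eq:null} from~\eqref{eq:alt} with error probability at most $0.02$. The total error is then at most $0.04$.

Below, means and variances refer to the points before the attack. We use the Poisson Poincar\'e inequality~\cite[Theorem~18.7]{LP17}. If $\eta=(\eta_z)$ is a finite family of independent Poisson variables with means $\mu_z$, and $f(\eta)$ is square integrable, then
\begin{equation}\label{eq:poincare}
\Var f(\eta)\le\sum_z\mu_z\,\EE\big(f(\eta+e_z)-f(\eta)\big)^2 .
\end{equation}

\subsubsection*{Few users: $n<D$}

Consider a row point with label entry $h$ and message $(b,x,\tau)$, and a column point in the same block with label entry $h'$ and message $(b,y',\tau')$. The server can compute
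\[
\psi=\tau\tau'(-1)^{\langle h,y'\rangle+\langle h',x\rangle}\in\{\pm1\}.
\]
If the underlying values of the two points are $(x,y,\tilde\sigma)$ and $(x',y',\tilde\sigma')$, then
\[
\psi=\tilde\sigma\tilde\sigma'(-1)^{\langle h,y+y'\rangle+\langle h',x+x'\rangle}.
\]
Averaging over $h$ and $h'$ gives $\tilde\sigma\tilde\sigma'\ind{(x,y)=(x',y')}$. Hence
\begin{equation}\label{eq:psi}
\EE[\psi\mid\text{both points lie in }\beta]=\|\td_\beta\|_2^2/w_\beta^2 .
\end{equation}

Let $N_\beta$ and $N'_\beta$ count the row and column points in block $\beta$. Let $\Sigma_\beta$ be the sum of $\psi$ over its $N_\beta N_\beta'$ row--column pairs. With the convention $0/0=0$, define
\[
T=\sum_\beta\frac{\Sigma_\beta}{N_\beta\vee N'_\beta},\qquad
\Phi=\sum_\beta N_\beta\wedge N'_\beta,\qquad
t=\frac{nm}{\sqrt D}+\gamma n .
\]
Note that $t\ge1$ by~\eqref{eq:nlarge}. The server outputs \no\ if and only if $T\ge50t$ or $\Phi\ge200t^2$. The second condition catches the alternatives under which $T$ has a large variance.

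\begin{lemma}\label{lem:sparse}
An attack changes $T$ by at most $4\gamma n$ and $\Phi$ by at most $\gamma n$. Moreover, with $V=\sum_\beta\lambda_\beta^2/(1+\lambda_\beta)$,
\[
\Var\,T\le16V,\qquad\Var\,\Phi\le4V,\qquad\frac V3\le\EE\Phi\le\sum_\beta\lambda_\beta^2,\qquad
\EE T\ge\frac{\nu^2\|\td\|_1^2}{3m^2(B+\nu)},
\]
and $\EE T=0$ if $\td=0$.
\end{lemma}

\begin{proof}
Insert an arbitrary row point into a block with counts $N,N'$ and sum $\Sigma$. If $N'=0$, neither statistic changes. Otherwise $\Phi$ increases by $0$ or $1$. The $N'$ new pairs contribute at most $N'/((N+1)\vee N')\le1$ to the change in $T$. The denominator changes only when $N\ge N'$, and this contributes at most $|\Sigma|/(N(N+1))\le1$. So $T$ changes by at most $2$. Column points are symmetric, and the bounds on attacks follow.

The variance bounds follow from~\eqref{eq:poincare}, because
\[
\lambda_\beta\Pr(N'_\beta\ge1)\le\lambda_\beta(1\wedge\lambda_\beta)\le\frac{2\lambda_\beta^2}{1+\lambda_\beta}.
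\]

Let $N,N'$ be independent Poisson variables with mean $\lambda$. Then $\EE[N\wedge N']\le\EE[NN']=\lambda^2$. For $\lambda\le2$ we have $\EE[N\wedge N']\ge(1-e^{-\lambda})^2\ge\lambda^2/(1+\lambda)^2$. For $\lambda\ge2$ we have $\EE[N\wedge N']=\lambda-\frac12\EE|N-N'|\ge\lambda-\sqrt{\lambda/2}\ge\lambda/2$. In both cases
\[
\EE[N\wedge N']\ge\frac{\lambda^2}{3(1+\lambda)} .
\]
This proves the bounds on $\EE\Phi$. Finally, by~\eqref{eq:psi} and Cauchy--Schwarz,
\[
\EE T=\sum_\beta\EE[N_\beta\wedge N'_\beta]\frac{\|\td_\beta\|_2^2}{w_\beta^2}
\ge\frac{\nu^2}3\sum_\beta\frac{\|\td_\beta\|_2^2}{1+\lambda_\beta}
\ge\frac{\nu^2}3\cdot\frac{\big(\sum_\beta\|\td_\beta\|_2\big)^2}{B+\nu},
\]
where blocks with $w_\beta=0$ contribute nothing. Each $\td_\beta$ has $m^2$ coordinates, so $\|\td_\beta\|_2\ge\|\td_\beta\|_1/m$.
\end{proof}

Under~\eqref{eq:null}, we have $V\le\sum_\beta\lambda_\beta^2\le4\nu^2/B\le t^2$. By Chebyshev's and Markov's inequalities, $T<46t$ and $\Phi<199t^2$ except with probability $0.02$. Since $\gamma n\le t\le t^2$, the server then outputs \yes\ under every attack.

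Now assume~\eqref{eq:alt}. We have $B\ge n\ge\nu$, because $m^2\le D/n$. Lemma~\ref{lem:sparse} therefore gives $\EE T\gtrsim n^2a^2m/D$. By~\eqref{eq:cond} and the maximality of $m$,
\[
\frac{n^2a^2m}D\ge C\bigg(\frac{nm}{\sqrt D}+\gamma n\cdot m\Big(\sqrt{\frac nD}+\frac MD\Big)\bigg)\ge\frac C2\,t .
\]
So $\EE T\ge5000t$ for large $C$. If $V\le10^4t^2$, then $T$ has standard deviation at most $400t$, and $T\ge54t$ except with probability $0.01$. If $V>10^4t^2$, then $\Phi\ge V/6>201t^2$ except with probability $144/V<0.02$. In either case the server outputs \no\ under every attack.

\subsubsection*{Many users: $n\ge D$}

Here $m=1$ and $B=C_0D$, and each $\td_\beta$ is a number. Let $A_\beta$ and $A'_\beta$ be the sums of the sign bits of the row and column points in block $\beta$. Define
\[
T=\sum_\beta\big(|A_\beta+A'_\beta|-|A_\beta-A'_\beta|\big),\qquad t=\sqrt n+\gamma n .
\]
The server outputs \no\ if and only if $T\ge50t$. An insertion changes $T$ by at most $2$. So an attack changes $T$ by at most $4t$, and $\Var\,T\le8\nu\le2t^2$ by~\eqref{eq:poincare}.

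The variables $A_\beta$ and $A'_\beta$ are independent and identically distributed, with
\[
\EE e^{ivA_\beta}=\exp\big(\lambda_\beta(\cos v-1)+i\nu\td_\beta\sin v\big).
\]
The identity $|x|=\frac2\pi\int_0^\infty(1-\cos vx)v^{-2}\,dv$ gives
\begin{align*}
\EE\big(|A_\beta+A'_\beta|-|A_\beta-A'_\beta|\big)&=\frac4\pi\int_0^\infty\frac{(\EE\sin vA_\beta)^2}{v^2}\,dv\\
&=\frac4\pi\int_0^\infty e^{-2\lambda_\beta(1-\cos v)}\,\frac{\sin^2(\nu\td_\beta\sin v)}{v^2}\,dv .
\end{align*}
In particular $\EE T=0$ under the null. For $v\le(1+\sqrt{\lambda_\beta}+\nu|\td_\beta|)^{-1}$, the integrand is at least $e^{-1}(\sin1)^4\nu^2\td_\beta^2$. Integrating over this range and applying Cauchy--Schwarz,
\[
\EE T\ge\frac15\sum_\beta\frac{\nu^2\td_\beta^2}{1+\sqrt{\lambda_\beta}+\nu|\td_\beta|}
\ge\frac{\nu^2\|\td\|_1^2}{5\big(B+\sqrt{\nu B}+\nu\|\td\|_1\big)} .
\]
Under~\eqref{eq:alt}, and using $D\le n$, this gives $\EE T\gtrsim\min\{n^{3/2}a^2/\sqrt D,\ na\}$. By~\eqref{eq:cond}, the first quantity is at least $Ct$ and the second is at least $\sqrt C\,t/2$. So $\EE T\ge100t$ for large $C$. Chebyshev's inequality bounds both error probabilities by $2/46^2$. This completes the proof of the upper bound in Theorem~\ref{thm:test}. \qed

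\subsection{Lower bounds}\label{sec:lower}

We may assume that $k$ is even. Otherwise we use distributions supported on $[k-1]$, which changes the rates by a constant factor. We take $q=u$ and use the perturbations of~\cite{Pan08}. For $\theta\in(0,1/2]$ and $z\in[-1,1]^{k/2}$, let
\[
p_z(2j-1)=\frac{1+\theta z_j}k,\qquad p_z(2j)=\frac{1-\theta z_j}k,\qquad\text{so that}\quad\dtv(p_z,u)=\frac{\theta\|z\|_1}k .
\]
For a channel $W$, put $\Delta_j(y)=W(y\mid2j-1)-W(y\mid2j)$. The channel information matrix~\cite{ACT20a} is the positive semidefinite matrix
\[
H(W)_{jj'}=\sum_y\frac{\Delta_j(y)\Delta_{j'}(y)}{\sum_xW(y\mid x)} ,
\]
where outputs that never occur are omitted. Direct substitution gives
\begin{equation}\label{eq:H}
\sum_y\frac{(Wp_z-Wu)(y)\,(Wp_{z'}-Wu)(y)}{Wu(y)}=\frac{\theta^2}k\,z^\top H(W)z' .
\end{equation}
Write $d_0=1\vee\Lambda$ for the value of $d$ at $s=\infty$.

\begin{lemma}\label{lem:H}
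Every $W\in\cW_{\ell,\eps}$ satisfies $\tr H(W)\le\Lambda$ and $\|H(W)\|_{\rm op}\le2\Lambda/d_0$.
\end{lemma}

\begin{proof}
Let $m_j(y)=W(y\mid2j-1)+W(y\mid2j)$, so that $|\Delta_j|\le m_j$. By Cauchy--Schwarz,
\[
v^\top H(W)v\le\sum_y\sum_jv_j^2m_j(y)=2\|v\|_2^2 .
\]
Hence $\|H(W)\|_{\rm op}\le2$ and $\tr H(W)\le k$. Since $\Delta_j^2\le m_j$, each output contributes at most $1$ to the trace, so $\tr H(W)\le2^\ell$.

For finite $\eps$, let $w(y)=\min_xW(y\mid x)$. Privacy gives $|\Delta_j|\le(e^\eps-1)w$ and $|\Delta_j|\le(1-e^{-\eps})m_j$. Multiplying these bounds and using $\sum_yw(y)\le1$ gives $\tr H(W)\le e^{-\eps}(e^\eps-1)^2$. Finally, $\|H(W)\|_{\rm op}\le2\wedge\Lambda\le2\Lambda/d_0$.
\end{proof}

If $z$ is uniform on $\{\pm1\}^{k/2}$, then~\eqref{eq:H}, Lemma~\ref{lem:H} and $\dtv\le\frac12\sqrt{\chi^2}$ give, for each fixed $W\in\cW_{\ell,\eps}$,
\begin{equation}\label{eq:avgtv}
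\EE_z\,\dtv(Wp_z,Wu)\le\frac\theta2\sqrt{\frac\Lambda k}.
\end{equation}
The next lemma bounds what a transcript reveals about $z$. Its first part follows~\cite{ACLST22}.

\begin{lemma}\label{lem:post}
Let $z$ be uniform on $\{\pm1\}^{k/2}$. Run a sequential protocol on samples from $p_z$ without attack, and let $\mu_t=\EE[z\mid U,Y^t]$. Then
\[
\EE\|\mu_t\|_2^2\le\frac{8t\theta^2\Lambda}k,\qquad\EE\|\mu_t\|_1\le t\theta .
\]
\end{lemma}

\begin{proof}
Condition on $U$, which is independent of $z$. Let $P^z$ be the law of $Y^t$ given $z$, and let $P^{\pm}$ be its law given $z_j=\pm1$. Let $z^{\oplus j}$ denote $z$ with coordinate $j$ flipped. By Bayes' rule, $\mu_{t,j}=(P^+-P^-)/(P^++P^-)$, evaluated at $Y^t$. Therefore
\[
\EE\mu_{t,j}^2=\frac12\sum\frac{(P^+-P^-)^2}{P^++P^-}\le\sum\big(\sqrt{P^+}-\sqrt{P^-}\big)^2\le\EE_z\,\KL\big(P^z\,\|\,P^{z^{\oplus j}}\big).
\]
The last step bounds the squared Hellinger distance by the average of the two relative entropies, and then uses convexity. We have $Wp_{z^{\oplus j}}\ge Wu/2$. So the chain rule and $\KL\le\chi^2$ give
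\[
\KL\big(P^z\,\|\,P^{z^{\oplus j}}\big)\le\frac{8\theta^2}k\sum_{i\le t}\EE_{P^z}H(W_i)_{jj}.
\]
Summing over $j$ and applying Lemma~\ref{lem:H} proves the first bound.

For the second, $\EE|\mu_{t,j}|=\dtv(P^+,P^-)$. The transcript is a randomized function of $t$ samples, so this is at most $t\max_z\dtv(p_z,p_{z^{\oplus j}})=2t\theta/k$. Now sum over the $k/2$ coordinates.
\end{proof}

For the testing bounds, suppose that an $\alpha$-tester for $u$ exists. If $\alpha>1/512$ there is nothing to prove. Otherwise set $\theta=256\alpha$.

\head{Testing with sequential protocols.}
Apply Theorem~\ref{thm:attack} with $\tilde p=p_z$ and $z$ uniform on $\{\pm1\}^{k/2}$. Since $p_z$ is affine in $z$, we have $P_i=W_ip_{\mu_{i-1}}$. By~\eqref{eq:H} and Lemmas~\ref{lem:H} and~\ref{lem:post},
\[
\KL(P\|Q)\le\sum_i\frac{\theta^2}k\,\EE\big[\mu_{i-1}^\top H(W_i)\mu_{i-1}\big]\le\frac{8n^2\theta^4\Lambda^2}{k^2d_0}.
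\]
Part (b) of the theorem then yields
\begin{equation}\label{eq:lb1}
\theta^2\gtrsim\frac k\Lambda\Big(\frac{\sqrt{d_0}}n+\gamma\sqrt{\frac{d_0}n}\Big).
\end{equation}
Next, $\dtv(P_i,Q_i)\le\dtv(p_{\mu_{i-1}},u)=\theta\|\mu_{i-1}\|_1/k$. Part (a) and Lemma~\ref{lem:post} give $0.7\gamma n\le n^2\theta^2/k$, that is,
\begin{equation}\label{eq:lb2}
\theta^2\gtrsim k\gamma/n .
\end{equation}
Finally, average part (c) over $p=p_z$. Under $Q$ the channels $W_i$ do not depend on $z$, so~\eqref{eq:avgtv} applies and gives
\begin{equation}\label{eq:lb3}
\theta\gtrsim\gamma\sqrt{k/\Lambda}.
\end{equation}
These three bounds prove the lower bound on $R^{\rm seq}_{\rm IT}$. They also hold for every $s$-coin protocol.

\head{Testing with $s$ shared coins.}
It remains to prove~\eqref{eq:lb1} for $s$-coin protocols with $d$ in place of $d_0$. We may assume that $d=k/2^s\ge48$, since otherwise $d\le48d_0$. We may also assume that $\gamma^2n\le d$, since otherwise the claim follows from~\eqref{eq:lb3}.

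For each value $\omega$ of $U$, let $W_i^\omega$ be the channels used, and let $\bar H_\omega=\frac1n\sum_iH(W_i^\omega)$. This matrix has trace at most $\Lambda$, so at most $d/4$ of its eigenvalues exceed $4\Lambda/d$. Let $\cV\subseteq\RR^{k/2}$ be the orthogonal complement of all the corresponding eigenvectors, over all $\omega$. Then $\dim\cV\ge k/2-2^sd/4=k/4$. If $\Pi$ is the projection onto $\cV$, the matrices $A_\omega=\Pi\bar H_\omega\Pi$ satisfy
\begin{equation}\label{eq:A}
\|A_\omega\|_{\rm op}\le4\Lambda/d,\qquad\tr A_\omega^2\le4\Lambda^2/d .
\end{equation}

We need a prior on $\cV$ that gives valid distributions and has subgaussian tails. Let $\zeta$ be a standard Gaussian vector in $\cV$, and let $\mathcal C=\cV\cap[-4,4]^{k/2}$. Let $z$ have the law of $\zeta/4$ conditioned on $\zeta\in\mathcal C$. We use two classical facts about a centered Gaussian vector. By \v{S}id\'ak's inequality~\cite{Sid67}, the probability of a centered cube is at least the product of the coordinate probabilities. By Anderson's inequality~\cite{And55}, translating a symmetric convex set cannot increase its probability.

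The first fact gives $\Pr(\zeta\in\mathcal C)\ge(1-2e^{-8})^{k/2}\ge e^{-k/1000}$. The Chernoff bound for the $\chi^2$ distribution gives
\[
\Pr\big(\|\zeta\|_2^2\le k/16\big)\le(e^{3/4}/4)^{\dim\cV/2}\le e^{-0.075k}.
\]
Since $k\ge48$, with probability at least $0.9$ we have $\|z\|_1\ge\|z\|_2^2\ge k/256$, and hence $\dtv(p_z,u)\ge\alpha$. So Theorem~\ref{thm:attack} applies to $\tilde p=p_z$.

The second fact gives, for $v\in\cV$,
\[
\EE\big[e^{\langle v,\zeta\rangle}\ind{\zeta\in\mathcal C}\big]=e^{\|v\|_2^2/2}\Pr(\zeta+v\in\mathcal C)\le e^{\|v\|_2^2/2}\Pr(\zeta\in\mathcal C).
\]
Therefore
\begin{equation}\label{eq:subg}
\EE e^{\langle v,z\rangle}\le e^{\|v\|_2^2/2}\qquad\text{for all }v\in\RR^{k/2}.
\end{equation}

Put $\kappa=n\theta^2/k$, and suppose first that $\kappa\Lambda\le d/6$. Then $\kappa^2\|A_\omega\|_{\rm op}^2\le1/2$. Let $P^\omega,Q^\omega$ be the laws of the messages given $U=\omega$. Let $z'$ be an independent copy of $z$, and let $\eta$ be a standard Gaussian vector in $\RR^{k/2}$. Then
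\begin{align*}
1+\chi^2(P^\omega\|Q^\omega)
&=\EE\prod_i\Big(1+\frac{\theta^2}kz^\top H(W^\omega_i)z'\Big)&&\text{by~\eqref{eq:H}}\\
&\le\EE\exp\big(\kappa z^\top A_\omega z'\big)&&\text{(the factors are nonnegative)}\\
&\le\EE\exp\big(\kappa^2\|A_\omega z'\|_2^2/2\big)=\EE\exp\big(\kappa\eta^\top A_\omega z'\big)&&\text{by~\eqref{eq:subg} for }z\\
&\le\EE\exp\big(\kappa^2\|A_\omega\eta\|_2^2/2\big)&&\text{by~\eqref{eq:subg} for }z'\\
&=\det(I-\kappa^2A_\omega^2)^{-1/2}\le\exp\big(\kappa^2\tr A_\omega^2\big).
\end{align*}
Using $\KL\le\log(1+\chi^2)$ and~\eqref{eq:A}, and averaging over $\omega$, we get $\KL(P\|Q)\le4\kappa^2\Lambda^2/d$. Theorem~\ref{thm:attack}(b) now gives
\[
\kappa\Lambda\gtrsim\sqrt{d(1+\gamma^2n)} .
\]
If instead $\kappa\Lambda>d/6$, the same conclusion holds because $1+\gamma^2n\le2d$. This is~\eqref{eq:lb1} with $d$ in place of $d_0$, and the proof of Theorem~\ref{thm:test} is complete. \qed

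\head{Learning.}
An estimator with risk $R$ gives an $\alpha$-tester for every $\alpha>20R$: output \no\ when $\dtv(\hat p,q)\ge\alpha/2$, and apply Markov's inequality. Hence $R^{\rm seq}_{\rm DL}\gtrsim1\wedge\gamma\sqrt{k/\Lambda}$ by~\eqref{eq:lb3}.

For the other term, use no attack. Let $z$ be uniform on $\{\pm1\}^{k/2}$, and take $\theta=\frac12\wedge\frac k{8\sqrt{n\Lambda}}$. Given the transcript, any estimate of $p_z(2j-1)$ or of $p_z(2j)$ has expected absolute error at least $\theta(1-|\mu_{n,j}|)/k$. By Cauchy--Schwarz and Lemma~\ref{lem:post}, $\EE\|\mu_n\|_1\le2\theta\sqrt{n\Lambda}\le k/4$. Therefore
\[
\EE\,\dtv(\hat p,p_z)\ge\frac\theta k\Big(\frac k2-\EE\|\mu_n\|_1\Big)\ge\frac\theta4 .
\]
This completes the proof of Theorem~\ref{thm:learn}. \qed

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
By the reduction above, it suffices to treat testing. Assume $\gamma>0$, and keep $\theta=256\alpha\le1/2$. We apply the two-point argument for Huber contamination~\cite{CGR18} to each user. By~\eqref{eq:avgtv}, there is a $z\in\{\pm1\}^{k/2}$ for which $t_i=\dtv(W_ip_z,W_iu)$ satisfies
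\[
\sum_i\EE_Ut_i\le\frac{n\theta}2\sqrt{\frac\Lambda k}.
\]
Given $U$, corrupt each user $i$ independently with probability $t_i/(1+t_i)$. A corrupted user sends a draw from $(W_ip_z-W_iu)_+/t_i$ if $p=u$, and from $(W_iu-W_ip_z)_+/t_i$ if $p=p_z$. In both cases the messages are independent given $U$, with laws $(W_iu\vee W_ip_z)/(1+t_i)$.

Cancel the attack if it selects more than $\gamma n$ users. By Markov's inequality, this moves each of the two transcript laws by at most $\theta\sqrt{\Lambda/k}/(2\gamma)$ in total variation. A tester requires the two laws to be at distance at least $0.8$, so $\theta\ge0.8\gamma\sqrt{k/\Lambda}$.
\end{proof}

\end{document}
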